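\documentclass[11pt,a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{The Least Total Mean Curvature of High-Dimensional Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic value of the infimum of the total mean curvature among immersed $n$-tori in Euclidean space. Its ratio to the total mean curvature of the round sphere tends to one, faster than any exponential. The value conjectured by Chen is therefore too large by a factor asymptotic to $2^{-1/2}(2\pi/e)^{n/2}$.
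\end{abstract}

{\let\thefootnote\relax
\footnotetext{2020 Mathematics Subject Classification: Primary: 53C42, 49Q10, Secondary: 53A07, 53E10}
\footnotetext{Keywords: Total Mean Curvature, Willmore Problem, Tori, Translating Solitons, Surgery}}

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\geq2$. The total mean curvature of a smooth immersion $f:M\rightarrow\R^N$ is the scale invariant quantity
$$\mathcal T[f]:=\int_M\left|\frac{H[f]}n\right|^nd\mu_f,$$
where $H[f]$ is the trace of the second fundamental form. By the inequality of Fenchel, Willmore and Chen \cite{chen71},
\begin{equation}\label{cheninequality}
\mathcal T[f]\geq\omega_n:=|\Sp^n|,
\end{equation}
and equality characterizes round spheres. The Willmore problem for $\mathcal T$ asks how much this bound improves when the topology is prescribed. In other words, it asks for the value of
$$\beta(M):=\inf\{\mathcal T[f]\ |\ f:M\rightarrow\R^N\textrm{ is an immersion},\ N>n\}.$$
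For the two-dimensional torus, Willmore \cite{willmore} predicted the value $2\pi^2$. This was confirmed by Marques and Neves \cite{marquesneves} in codimension one and recently by Ni and Wang \cite{niwang} in every codimension. For the $n$-torus $\T^n$, Chen (Conjecture 5.5 in \cite{chenbook}) proposed that the product of $n$ equal circles is again optimal, that is $\beta(\T^n)=(4\pi^2/n)^{n/2}$.

Ni, Wang and Xie \cite{niwangxie} prove Chen's bound for all flat tori. They also show that for $n\geq3$ suitable small Möbius deformations decrease the total mean curvature of the product torus. Hence
\begin{equation}\label{knownbounds}
\omega_n\leq\beta(\T^n)<\left(\frac{4\pi^2}n\right)^{\frac n2}\hspace{.5cm}\textrm{for }n\geq3.
\end{equation}
Stirling's formula gives $\omega_n\sim\sqrt2\,(2\pi e/n)^{n/2}$. So the two sides of \eqref{knownbounds} differ by a factor asymptotic to $2^{-1/2}(2\pi/e)^{n/2}$, where $\sqrt{2\pi/e}\approx1.52$. To our knowledge, not even the exponential growth rate of $\beta(\T^n)/\omega_n$ has been determined. We prove that the lower bound is asymptotically exact.

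\begin{theorem}\label{theorem1}
There is an absolute constant $C$ such that for every $n\geq2$ there exists an immersion $f:\T^n\rightarrow\R^{2n}$ with $\mathcal T[f]\leq\omega_n+(C/n)^n$. In particular, after enlarging $C$,
$$1\leq\frac{\beta(\T^n)}{\omega_n}\leq1+\left(\frac Cn\right)^{\frac n2}
\hspace{.5cm}\textrm{and hence}\hspace{.5cm}
\lim_{n\rightarrow\infty}\frac{\beta(\T^n)}{\omega_n}=1.$$
\end{theorem}

By general position, the same estimate holds for embeddings into $\R^{2n+1}$. The theorem is an asymptotic statement. We do not determine $\beta(\T^n)$ for any fixed $n\geq3$, and we do not claim that the error term is optimal.\\

Our tori are round outside of a small disc, and the construction inside that disc can be inserted into any submanifold. This gives the following more general statement.

\begin{theorem}[Connected Sums]\label{theorem2}
There are absolute constants $C$ and $n_0$ such that for all $n\geq n_0$, all $1\leq j\leq n-1$ and all closed connected $n$-manifolds $M$
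$$\beta\big(M\,\#\,(\T^j\times\Sp^{n-j})\big)\leq\beta(M)+\left(\frac Cn\right)^n.$$
\end{theorem}

The proof passes from $\Sp^n$ to $\T^n$ through the manifolds $\T^j\times\Sp^{n-j}$, creating one circle at a time. It rests on a cancellation. A product of $j$ circles of radius $\sqrt{2t}$ and a $q$-sphere of radius $\sqrt{2qt}$ moves by mean curvature flow as $t$ decreases. For $j+q\approx n$, its mean curvature vector has length of order $\sqrt{n/t}$, but this vector is \emph{tangent} to the submanifold that is swept out. Consequently we can let a curve in three further directions move as we please, and the resulting submanifold still satisfies $|H|\leq C/\sqrt t$. The gain of $\sqrt n$ is then raised to the $n$-th power.

The cancellation breaks down at critical points of $t$, and two kinds of these occur. At a minimum, we close the submanifold with a cap modelled on a translating soliton. At a saddle, the new circle splits off from the moving curve. There we let two sheets coincide, join them at a branch point and resolve this point at no cost.\\

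Several of the ingredients are classical. The reduction to an orbit space goes back to Hsiang and Lawson \cite{hsianglawson}. The idea that the trace of a geometric flow almost solves the stationary equation in the presence of a high-dimensional factor appears, for the Ricci flow, in Section 6 of Perelman's article \cite{perelman}. It is related to Ilmanen's elliptic regularization \cite{ilmanen}. The translating solitons are those of Altschuler and Wu \cite{altschulerwu}, see also \cite{css}, and the branch point is resolved by the usual holomorphic curve $u\mapsto(u^2,\epsilon u)$.

Theorem \ref{theorem1} should be compared with the theorem of Chern and Lashof \cite{chernlashof}, by which the total \emph{absolute} curvature of an immersed $n$-torus is at least $2^{n-1}$ times that of a round sphere. Also, by the result of \cite{niwangxie} quoted above, our tori cannot be flat when $n$ is large.\\

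In Section \ref{preliminaries} we fix the notation and compute the mean curvature of symmetric immersions. The caps are constructed in Section \ref{capsection}, and Section \ref{surgerysection} contains the surgery that creates a circle. Both theorems are deduced in Section \ref{proofsection}. The elementary estimates for the solitons are proved in the appendix.

\section{Preliminaries}\label{preliminaries}

\paragraph{General Notation}\ \\
Unless stated otherwise, $C$ and the constants implied by $O(\cdot)$ are absolute and may change from line to line. In particular, they depend on none of the dimensions. We write $\T^j=\{z\in\CC^j\ |\ |z_1|=\dots=|z_j|=1\}$, so that $\T^0$ is a point. Moreover $\Sp^0=\{\pm1\}$ and $\omega_0=2$.

Restricting the Gaussian integral to a ball of radius $\sqrt k$ shows that the unit ball of $\R^k$ has volume at most $(2\pi e/k)^{k/2}$. Taking $k=q+1$, we get
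\begin{equation}\label{spherevolume}
\omega_q\,(q+1)^{\frac q2}\leq\sqrt{q+1}\,(2\pi e)^{\frac{q+1}2}\leq6^{q+1}\hspace{.5cm}\textrm{for all }q\geq0.
\end{equation}

\paragraph{Immersions}\ \\
For an immersion $f$ of an $n$-manifold, not necessarily closed, we put
$$\E[f]:=\int|H[f]|^nd\mu_f=n^n\,\mathcal T[f].$$
The round sphere has $\E=n^n\omega_n$, and our task is to create the topology at a cost of $C^n$.

\begin{lemma}[Flattening]\label{flattening}
Let $f:M\rightarrow\R^N$ be an immersion of a closed $n$-manifold and $\epsilon>0$. Then there is an immersion $\tilde f:M\rightarrow\R^N$ with $\E[\tilde f]\leq\E[f]+\epsilon$ which maps some disc in $M$ diffeomorphically onto a flat round disc.
\end{lemma}
\begin{proof}
Near any point, $f$ is the graph of a function $u$ over its tangent plane with $u(0)=0$ and $Du(0)=0$. Let $\chi$ be smooth with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We replace $u(y)$ by $\chi(|y|/\delta)u(y)$. The first and second derivatives stay bounded as $\delta\rightarrow0^+$, while the volume of the modified region tends to zero.
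\end{proof}

\paragraph{Profiles}\ \\
Let $j,q\geq0$, let $S$ be a manifold and put $n=j+q+\dim S$. Consider smooth maps $t,b:S\rightarrow(0,\infty)$ and $w:S\rightarrow\R^k$ such that
$$Y:=(\sqrt{2jt},\ b,\ w):S\rightarrow\R\times\R\times\R^k$$
is an immersion. We call $Y$ a \emph{profile} and associate to it the map
\begin{equation}\label{fYdef}
f_Y:\T^j\times\Sp^q\times S\rightarrow\CC^j\times\R^{q+1}\times\R^k,\ f_Y(z,\xi,p):=\big(\sqrt{2t(p)}\,z,\ b(p)\xi,\ w(p)\big)
\end{equation}
as well as the vector field
\begin{equation}\label{Vdef}
V:=\left(\sqrt{\frac j{2t}},\ \frac qb,\ 0\right)
\end{equation}
along $Y$. The component of $V$ normal to $Y$ is denoted by $V^\perp$.

\begin{lemma}\label{profilelemma}
$f_Y$ is an immersion, $|H[f_Y]|=|H[Y]-V^\perp|$ and
\begin{equation}\label{profileenergy}
\E[f_Y]=(2\pi)^j\omega_q\int_S|H[Y]-V^\perp|^n\,(2t)^{\frac j2}\,b^q\,d\mu_Y.
\end{equation}
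\end{lemma}
\begin{proof}
Fix $(z,\xi)$ and consider the linear isometric embedding $L(\rho,b,w):=(\rho z/\sqrt j,\ b\xi,\ w)$. If $j=0$, the first components of $Y$ and $V$ vanish and are omitted. We have $f_Y(z,\xi,\cdot)=L\circ Y$, and the range of $L$ is orthogonal to the tangent space at $(z,\xi)$ of the orbit $f_Y(\cdot,\cdot,p)$. So $f_Y$ is an immersion with the volume element appearing in Equation \eqref{profileenergy}.

The trace of the second fundamental form over the directions of $S$ is $LH[Y]$. Its trace over the directions of the orbit is the normal part of the mean curvature vector of the orbit. That vector is $(-z/\sqrt{2t},\ -q\xi/b,\ 0)=-LV$, and its normal part is $-LV^\perp$.
\end{proof}

\section{Almost Minimal Caps}\label{capsection}
For $m\geq1$ we denote by $\varphi=\varphi_m$ the profile of the rotationally symmetric translating soliton over $\R^m$. It solves
\begin{equation}\label{solitonode}
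\frac{\varphi''(r)}{1+\varphi'(r)^2}+(m-1)\frac{\varphi'(r)}r=1,\hspace{.5cm}\varphi(0)=\varphi'(0)=0.
\end{equation}
For $m=1$ this is the grim reaper $\varphi(r)=-\ln\cos r$ on $[0,\frac\pi2)$. For $m\geq2$, there is a solution on $[0,\infty)$ such that $y\mapsto\varphi(|y|)$ is smooth on $\R^m$, see \cite{altschulerwu,css}. This existence statement is all that we take from these articles. The next lemma is proved in Appendix \ref{appendix}.

\begin{lemma}\label{solitonlemma}
Put $\vartheta:=\varphi''/(1+\varphi'^2)$. For $r>0$ the following estimates hold:
\begin{enumerate}[(1)]
\item $(m-1)\varphi'\leq r\leq m\varphi'$, $\ 0<\vartheta\leq\frac1m$ and $\varphi\leq m\varphi'^2$.
\item If $m\geq2$, then $\varphi\vartheta\leq4$.
\item If $m=1$, then $\vartheta=1$ and $\varphi'^2\geq\varphi^2(1+\varphi)$.
\end{enumerate}
\end{lemma}

In particular, $\varphi$ is an increasing bijection onto $[0,\infty)$. Let $0\leq j\leq n-1$, $m:=n-j$ and $t_0>0$. We define a function $b_j=b_j(\,\cdot\,;t_0)$ on $[t_0,\infty)$ by
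\begin{equation}\label{bjdef}
b_0(t):=\sqrt{2n(t-t_0)}
\hspace{.5cm}\textrm{and}\hspace{.5cm}
\varphi_m\big(\lambda b_j(t)\big)=\lambda^2(t-t_0),\ \lambda:=\sqrt{\frac j{2t_0}}\hspace{.5cm}\textrm{for }j\geq1.
\end{equation}
In both cases, the equation $b_j(t)=|y|$ defines $t=t(y)$ as a smooth function of $y\in\R^m$ on every ball $\{|y|\leq b_j(T)\}$. We regard $\CC^j\times\R^m$ as a subspace of $\CC^n=\R^{2n}$.

\begin{definition}[Caps]\label{capdef}
Let $T>t_0$ and $B:=\{y\in\R^m\ |\ |y|\leq b_j(T)\}$. The \emph{cap with tip $t_0$ and height $T$} is the embedding
$$\kappa_j:\T^j\times B\rightarrow\CC^n,\ \kappa_j(z,y):=\big(\sqrt{2t(y)}\,z,\ y\big).$$
An immersion $f:\T^j\times\Sp^m\rightarrow\CC^n$ \emph{contains} this cap if there is a smooth embedding $\iota:B\rightarrow\Sp^m$ such that $f(z,\iota(y))=\kappa_j(z,y)$.
\end{definition}

The cap $\kappa_0$ is a flat disc. Since $b_j(\tau t;\tau t_0)=\sqrt\tau\,b_j(t;t_0)$, the dilation by $\sqrt\tau$ turns the cap with tip $t_0$ and height $T$ into the cap with tip $\tau t_0$ and height $\tau T$.

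\begin{lemma}[Shape of the Caps]\label{capshape}
For all $t>t_0$ we have
\begin{align}
&m-1\leq b_jb_j'\leq m,&&2(m-1)(t-t_0)\leq b_j^2\leq2m(t-t_0),\label{shape1}\\
&0<b_j'\leq\frac{\sqrt m}{(t-t_0)^{\frac12}},&&|b_j''|\leq\frac{5\sqrt m}{(t-t_0)^{\frac32}}.\label{shape2}
\end{align}
\end{lemma}
\begin{proof}
For $j=0$ this is immediate. Let $j\geq1$ and evaluate $\varphi$ at $r=\lambda b_j(t)$. Differentiating Equation \eqref{bjdef} gives
$$b_j'=\frac\lambda{\varphi'},\hspace{.5cm}b_jb_j'=\frac r{\varphi'}\hspace{.5cm}\textrm{and}\hspace{.5cm}b_j''=-\vartheta\,(b_j')^3-\vartheta\lambda^2b_j'.$$
Part (1) of Lemma \ref{solitonlemma} yields the first estimate in \eqref{shape1}, and the second follows by integration. From $\lambda^2(t-t_0)=\varphi\leq m\varphi'^2$ we get the bound for $b_j'$. Therefore $\vartheta(b_j')^3\leq\sqrt m\,(t-t_0)^{-3/2}$.

It remains to estimate $\vartheta\lambda^2b_j'$. If $m\geq2$, we use $\vartheta\lambda^2=\varphi\vartheta/(t-t_0)\leq4/(t-t_0)$. If $m=1$, we use $\lambda^2b_j'=\lambda^3/\varphi'\leq\lambda^3\varphi^{-3/2}=(t-t_0)^{-3/2}$.
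\end{proof}

\begin{lemma}[Energy of the Caps]\label{capenergy}
The cap with tip $t_0$ and height $T$ satisfies
$$|H[\kappa_j]|\leq\frac5{\sqrt t}\hspace{.5cm}\textrm{and}\hspace{.5cm}\E[\kappa_j]\leq C^n\ln\frac{4T}{t_0}.$$
\end{lemma}
\begin{proof}
We may assume $j\geq1$ and, after a dilation, $t_0=1$. Then $\lambda^2=\frac j2\geq\frac12$.\\

\noindent
\textbf{Step 1: The Mean Curvature}\ \\
Away from $y=0$, the cap is of the form \eqref{fYdef} with $q=m-1$. Its profile is the plane curve $(\rho,b)$, where $b=|y|$, $\rho=\sqrt{2jt}$ and $t=1+\lambda^{-2}\varphi(\lambda b)$. We compute
$$p:=\frac{d\rho}{db}=\frac{\varphi'}{\sqrt t}\hspace{.5cm}\textrm{and}\hspace{.5cm}\frac{dp}{db}=\frac{\lambda\varphi''}{\sqrt t}-\frac{p^2}{2\lambda\sqrt t}.$$
Let $h$ be the component of $H[Y]-V^\perp$ along the unit normal $(1,-p)/\sqrt{1+p^2}$. Using $V=(\lambda/\sqrt t,\ (m-1)/b)$, Equation \eqref{solitonode} and $\varphi'^2-p^2=(t-1)p^2=\lambda^{-2}\varphi\,p^2$, we obtain
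\begin{align*}
\sqrt{1+p^2}\,h&=\frac1{1+p^2}\frac{dp}{db}+(m-1)\frac pb-\frac\lambda{\sqrt t}
=\frac1{1+p^2}\frac{dp}{db}-\frac{\lambda\vartheta}{\sqrt t}\\
&=\frac{\lambda\vartheta}{\sqrt t}\,\frac{\varphi'^2-p^2}{1+p^2}-\frac{p^2}{2\lambda\sqrt t\,(1+p^2)}
=\frac{p^2}{\lambda\sqrt t\,(1+p^2)}\left(\varphi\vartheta-\frac12\right).
\end{align*}
If $m\geq2$, Lemma \ref{solitonlemma} gives $\sqrt t\,|h|\leq\frac72\sqrt2\leq5$. If $m=1$, we use $t\leq2(1+\varphi)$ and part (3) of Lemma \ref{solitonlemma} to get $\varphi/p=\varphi\sqrt t/\varphi'\leq\sqrt2$. Hence $\sqrt t\,|h|\leq\sqrt2(\varphi/p+\frac12)\leq5$. The estimate extends to $y=0$ by continuity.\\

\noindent
\textbf{Step 2: The Integral}\ \\
By Estimates \eqref{spherevolume} and \eqref{shape1} we have $\omega_{m-1}b_j^{m-1}\leq6^m(2t)^{(m-1)/2}$. The line element of the profile is at most $d\rho+db$. Since $j+(m-1)=n-1$, Equation \eqref{profileenergy} and Estimate \eqref{shape2} imply
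$$\E[\kappa_j]\leq C^n\int_1^T\frac1{\sqrt t}\left(\sqrt{\frac j{2t}}+\sqrt{\frac m{t-1}}\right)dt\leq2\sqrt n\,C^n\ln(4T).$$
The factor $2\sqrt n$ is absorbed into $C^n$.
\end{proof}

\section{Creation of a Circle}\label{surgerysection}
This section is devoted to the inductive step.

\begin{theorem}[Surgery]\label{surgery}
There are absolute constants $C$ and $n_0$ with the following property. Let $n\geq n_0$, $0\leq j\leq n-2$ and $0<t_0\leq1$. Suppose that the immersion $f:\T^j\times\Sp^{n-j}\rightarrow\CC^n$ contains the cap with tip $t_0$ and height $10$. Then, by replacing a compact subset of the interior of this cap, one obtains an immersion $f':\T^{j+1}\times\Sp^{n-j-1}\rightarrow\CC^n$ which contains the cap with tip $t_0$ and height $5$ and satisfies
$$\E[f']\leq\E[f]+C^n\ln\frac{20}{t_0}.$$
\end{theorem}

Throughout the section we put $m:=n-j$ and $q:=m-2\geq0$, and both $b_j$ and $b_{j+1}$ refer to the tip $t_0$. We use two-dimensional profiles with $w\in\R^3$. Denoting the coordinates of $\CC^n$ by $Z_1,\dots,Z_n$, we place the three factors in Equation \eqref{fYdef} according to
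\begin{gather*}
\sqrt{2t}\,z=(Z_1,\dots,Z_j),\hspace{.5cm}
b\xi=(\operatorname{Re}Z_{j+2},\dots,\operatorname{Re}Z_n),\\
w=(\operatorname{Re}Z_{j+1},\operatorname{Im}Z_{j+1},\operatorname{Im}Z_n).
\end{gather*}
The remaining coordinates are zero. We abbreviate
$$\Phi(t,w):=\left(\sqrt{2jt},\ \sqrt{b_j(t)^2-w_1^2},\ w\right),\hspace{.4cm}\ell(s):=(s,0,0),\hspace{.4cm}e(s):=(\sin s,-\cos s,0).$$
Where $b>0$, the old cap $\kappa_j$ and the new cap $\kappa_{j+1}$ then have the profiles
\begin{equation}\label{oldandnew}
Y^{\mathrm{old}}(s,t)=\Phi(t,\ell(s))
\hspace{.5cm}\textrm{and}\hspace{.5cm}
Y^{\mathrm{new}}(s,t)=\left(\sqrt{2jt},\ b_{j+1}(t),\ \sqrt{2t}\,e(s)\right).
\end{equation}

\subsection{Slowly Varying Profiles}
We first make the cancellation from the introduction precise.

\begin{lemma}\label{slowlemma}
For every $K\geq1$ there exist $n_0(K)$ and $C(K)$ with the following property. Let $n=j+q+2\geq n_0(K)$, let $U\subset[-K,K]\times[5,10]$ be a rectangle and let $Y(s,t)=(\sqrt{2jt},\ b(s,t),\ w(s,t))$ be a smooth map on $U$ such that:
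\begin{enumerate}[(1)]
\item $|\partial_sw|\geq K^{-1}$, and the first and second derivatives of $w$ are bounded by $K$.
\item $b>0$, $\ \sqrt q\leq b\leq K\sqrt{q+1}$ and $|\partial_tb-q/b|\leq K$.
\item $|\partial_sb|,\ |\partial_s^2b|,\ |\partial_s\partial_tb|\leq K$ and $|\partial_t^2b|\leq K\sqrt n$.
\end{enumerate}
Then $Y$ is an immersion, $|H[f_Y]|\leq C(K)$ and $\E[f_Y]\leq C(K)^n$.
\end{lemma}
\begin{proof}
In this proof, constants may depend on $K$. By Equation \eqref{Vdef} and the assumptions,
$$\partial_tY=V+E\hspace{.3cm}\textrm{with}\hspace{.3cm}|E|\leq2K
\hspace{.5cm}\textrm{and}\hspace{.5cm}
\frac{n-2}{20K^2}\leq|V|^2\leq n.$$
Moreover $|\partial_sY|\leq2K$. Since $V$ has no $w$-component, we have $|\partial_sY\wedge V|\geq|\partial_sw|\,|V|$. Thus
$$|\partial_sY\wedge\partial_tY|\geq\frac{|V|}K-4K^2\geq\frac{\sqrt n}C$$
for large $n$, and $Y$ is an immersion. Its metric satisfies $g_{ss}\leq C$, $|g_{st}|\leq C\sqrt n$ and $g_{tt}\leq Cn$. It follows that $g^{ss}\leq C$, $|g^{st}|\leq C/\sqrt n$ and $g^{tt}\leq C/n$. As $|\partial_t^2Y|\leq C\sqrt n$, we get
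$$|H[Y]|\leq g^{ss}|\partial_s^2Y|+2|g^{st}|\,|\partial_s\partial_tY|+g^{tt}|\partial_t^2Y|\leq C.$$
The vector $\partial_tY$ is tangent, so that $|V^\perp|=|E^\perp|\leq2K$. By Lemma \ref{profilelemma} we conclude $|H[f_Y]|\leq C$. Finally, we insert $d\mu_Y\leq C\sqrt n\,ds\,dt$ and $\omega_qb^q\leq K^q6^{q+1}$ into Equation \eqref{profileenergy}.
\end{proof}

\subsection{A Branched Profile}
\paragraph{Auxiliary Curves}\ \\
The following choices are made once and do not depend on $n$, $j$ or $t_0$. The circle $e(s)+(0,1,0)$ agrees with $\ell(s)$ to first order at $s=0$. Using a cut-off function on a short interval, we find $\eta\in(0,1)$ and a smooth closed curve $c:\R/2\pi\Z\rightarrow\R^2\times\{0\}$ such that
$$c(s)=\ell(s)\textrm{ for }|s|\leq\eta,\hspace{.5cm}|c'-e'|\leq\frac12\hspace{.5cm}\textrm{and}\hspace{.5cm}|c_1|\leq2.$$
Inserting $c$ into $\ell$ produces a smooth regular curve with a loop:
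$$\hat\ell(\hat s):=\begin{cases}
\ell(\hat s)&\textrm{if }\hat s\leq0,\\
c(\hat s)&\textrm{if }0\leq\hat s\leq2\pi,\\
\ell(\hat s-2\pi)&\textrm{if }\hat s\geq2\pi.
\end{cases}$$
This loop can be undone in $\R^3$. To do so, we choose
\begin{enumerate}[(1)]
\item a smooth function $\sigma$ with $\sigma'>0$, $\sigma(\hat s)=\hat s$ for $\hat s\leq-1$ and $\sigma(\hat s)=\hat s-2\pi$ for $\hat s\geq2\pi+1$,
\item a smooth function $\psi$ with compact support in $(-1,2\pi+1)$ and $\psi'>0$ on $[0,2\pi]$,
\item smooth functions $\chi_1,\chi_2:\R\rightarrow[0,1]$ such that $\chi_1=0$ for $t\leq8.3$ and $\chi_1=1$ for $t\geq8.7$, while $\chi_2=1$ on $[8.3,8.7]$ and $\chi_2$ has compact support in $(8,9)$.
\end{enumerate}
For $\hat s\in[-2,2\pi+2]$ and $t\in[7,10]$ we put
$$\gamma(\hat s,t):=(1-\chi_1(t))\,\hat\ell(\hat s)+\chi_1(t)\,\ell(\sigma(\hat s))+\chi_2(t)\,(0,0,\psi(\hat s)).$$
Then $\gamma=\hat\ell$ for $t\leq8$, $\gamma=\ell\circ\sigma$ for $t\geq9$ and $|\gamma_1|\leq2$. We claim that $\partial_{\hat s}\gamma\neq0$. For $\hat s\notin[0,2\pi]$, its first component is positive. For $\hat s\in[0,2\pi]$ and $\chi_2(t)=1$, its third component is positive. In the remaining case $\chi_1(t)\in\{0,1\}$, and the first two components of $\gamma$ already form a regular curve.

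\paragraph{The Surface $P$}\ \\
Consider the rectangle $Q:=(-2,2)\times(6,10)$ and the cylinder $A:=(\R/2\pi\Z)\times(t_0,10)$, both with coordinates $(s,t)$. By Estimate \eqref{shape1},
\begin{equation}\label{bjlarge}
8(q+1)\leq b_j(t)^2\leq20(q+2)\hspace{.5cm}\textrm{for }t\in[5,10].
\end{equation}
So $Y^{\mathrm{old}}$ is defined on $Q$. We cut both $Q$ and $A$ along the segment $\{s=0,\ 7\leq t<10\}$ and glue them crosswise: the side $s<0$ of each slit is attached to the side $s>0$ of the other. The resulting surface is denoted by $P$, and the common endpoint of the slits by $p_*$.

The part $\{t>7\}$ of $P$ is a single rectangle with coordinates $(\hat s,t)\in(-2,2\pi+2)\times(7,10)$. Here $\hat s=s$ on the left half of $Q$, $\hat s=s\in[0,2\pi]$ on $A$, and $\hat s=s+2\pi$ on the right half of $Q$. Let $\chi:\R\rightarrow[0,1]$ be a fixed smooth function with $\chi=0$ for $t\leq5$ and $\chi=1$ for $t\geq6$. We define $Y:P\rightarrow\R^5$ by
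\begin{equation}\label{Ydef}
Y:=\begin{cases}
\Phi(t,\gamma(\hat s,t))&\textrm{on }P\cap\{t\geq7\},\\
Y^{\mathrm{old}}(s,t)&\textrm{on }Q\cap\{t\leq7\},\\
\chi(t)\,\Phi(t,c(s))+(1-\chi(t))\,Y^{\mathrm{new}}(s,t)&\textrm{on }A\cap\{5\leq t\leq7\},\\
Y^{\mathrm{new}}(s,t)&\textrm{on }A\cap\{t\leq5\}.
\end{cases}
\end{equation}
For $|s|<\eta$ and $6<t<8$, the map $Y$ equals $Y^{\mathrm{old}}(s,t)$ on both sheets. Hence $Y$ is well-defined, and it is smooth on $P\backslash\{p_*\}$.

We identify $P\cap\{t>9\}$ with $Q\cap\{t>9\}$ by $s=\sigma(\hat s)$. Where $|s|>1$, this is the original coordinate of $Q$. In this way, the complement of $[-1,1]\times[6.5,9]$ in $Q$ becomes an open subset of $P$ on which $Y=Y^{\mathrm{old}}$. So $(P,Y)$ can be substituted for $(Q,Y^{\mathrm{old}})$ in the profile of the old cap.

\begin{lemma}\label{branchedenergy}
For $n\geq n_0$, the map $Y$ is an immersion on $P\backslash\{p_*\}$ and $\E[f_Y]\leq C^n\ln\frac{20}{t_0}$.
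\end{lemma}
\begin{proof}
The last piece in Equation \eqref{Ydef} is covered by Lemma \ref{capenergy}. We verify that the other three satisfy the assumptions of Lemma \ref{slowlemma} with an absolute constant $K$.\\

\noindent
\textbf{Step 1: Profiles of the Form $\Phi(t,w)$}\ \\
Let $w$ be one of the fixed maps $\gamma$, $\ell$ or $c$. Assumption (1) holds by compactness. Let $\tilde b:=(b_j^2-w_1^2)^{1/2}$ denote the second component of $\Phi(t,w)$. From $|w_1|\leq2$ and Estimate \eqref{bjlarge} we get
$$4(q+1)\leq\tilde b^2\leq40(q+1).$$
Estimate \eqref{shape1} gives $\tilde b\,\partial_t\tilde b=b_jb_j'-w_1\partial_tw_1=q+O(1)$, which proves assumption (2). It also shows $\partial_t\tilde b=O(\sqrt{q+1})$. Moreover $\partial_s\tilde b=-w_1\partial_sw_1/\tilde b=O(1/\sqrt{q+1})$. Differentiating once more and using Estimate \eqref{shape2}, we find
\begin{align*}
\tilde b\,\partial_s^2\tilde b&=-(\partial_s\tilde b)^2+O(1)=O(1),\\
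\tilde b\,\partial_s\partial_t\tilde b&=-\partial_s\tilde b\,\partial_t\tilde b+O(1)=O(1),\\
\tilde b\,\partial_t^2\tilde b&=(b_j')^2+b_jb_j''-(\partial_t\tilde b)^2+O(1)=O(q+1).
\end{align*}
This is assumption (3).\\

\noindent
\textbf{Step 2: The Interpolation}\ \\
On $A\cap\{5\leq t\leq7\}$ we have
$$w=\chi c+(1-\chi)\sqrt{2t}\,e\hspace{.5cm}\textrm{and}\hspace{.5cm}b=\chi\tilde b+(1-\chi)b_{j+1},$$
where $\tilde b$ belongs to the curve $c$. The map $w$ is fixed and $\langle\partial_sw,e'\rangle\geq\frac12$, so that assumption (1) holds. Next, we apply Lemma \ref{capshape} to $b_{j+1}$, for which $m$ is replaced by $q+1$. We obtain $b_{j+1}>0$ and
$$8q\leq b_{j+1}^2\leq14(q+1),\hspace{.5cm}|\tilde b^2-b_{j+1}^2|\leq4(t-t_0)+4,\hspace{.5cm}|b_{j+1}'|+|b_{j+1}''|\leq C\sqrt{q+1}.$$
Since $\tilde b\geq2$, it follows that $|\tilde b-b_{j+1}|\leq C$. Furthermore $|b_{j+1}'-q/b_{j+1}|\leq1$. For $q\geq1$ this is a consequence of \eqref{shape1}, and for $q=0$ it is a consequence of \eqref{shape2}. The function $x\mapsto q/x$ is $1$-Lipschitz on $\{x>0,\ x\geq\sqrt q\}$. Therefore both $\partial_t\tilde b$ and $b_{j+1}'$ equal $q/b+O(1)$, and
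$$\partial_tb=\chi'(\tilde b-b_{j+1})+\chi\,\partial_t\tilde b+(1-\chi)b_{j+1}'=\frac qb+O(1).$$
This establishes assumption (2). Assumption (3) follows from the product rule, Step 1 and the bounds for $b_{j+1}$.
\end{proof}

\subsection{Removal of the Branch Point}
In this subsection, $n$ is fixed.

\begin{lemma}\label{branchlemma}
There are a smooth structure on $P$, extending that of $P\backslash\{p_*\}$, and profiles $Y_\epsilon:P\rightarrow\R^5$ such that $Y_\epsilon=Y$ outside of a small neighbourhood of $p_*$ and $\E[f_{Y_\epsilon}]\rightarrow\E[f_Y]$ as $\epsilon\rightarrow0^+$.
\end{lemma}
\begin{proof}
The immersion $Y^{\mathrm{old}}$ takes values in $\R^3\times\{0\}\subset\R^3\times\CC$, where $\CC$ is the $(w_2,w_3)$-plane. Let $X(\zeta)$, $|\zeta|<1$, be a conformal parameterization of a small piece of it, centered at $(s,t)=(0,7)$. We denote the induced metric by $e^{2\phi}|d\zeta|^2$.

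Near $p_*$, the projection $(s,t):P\rightarrow Q$ is a double covering that is branched at $p_*$. So $P$ has a coordinate $u$ with $\zeta=u^2$, which we use as a chart. In this chart $Y(u)=(X(u^2),0)$. We choose a smooth function $\chi_0$ with compact support in $\{|u|<1\}$ and $\chi_0=1$ on $\{|u|\leq\frac12\}$ and put
$$Y_\epsilon(u):=\big(X(u^2),\ \epsilon\chi_0(u)\,u\big).$$
The functions $t$ and $b$, and hence $V$, are unchanged. For $u\neq0$, the first component is an immersion, and $Y_\epsilon\rightarrow Y$ smoothly. For $|u|\leq\frac12$, the map $Y_\epsilon$ is conformal with the metric $(4|u|^2e^{2\phi(u^2)}+\epsilon^2)|du|^2$. So it is an immersion at $u=0$ as well. Its second component is harmonic there, which gives
$$|H[Y_\epsilon](u)|=\frac{4|u|^2e^{2\phi(u^2)}}{4|u|^2e^{2\phi(u^2)}+\epsilon^2}\,|H[X](u^2)|\leq|H[X](u^2)|.$$
Together with $|V^\perp|\leq|V|$, this shows that the integrand in Equation \eqref{profileenergy}, written in the coordinate $u$, is bounded on the support of $\chi_0$ uniformly in $\epsilon\leq1$. It converges pointwise for $u\neq0$. The claim follows from the dominated convergence theorem.
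\end{proof}

\subsection{The Topological Type}
\begin{proof}[Proof of Theorem \ref{surgery}]
We regard $\Sp^q\times Q$ as an open subset of $\Sp^m$ by means of $\iota$. Let $B'$ be the closed ball of radius $b_{j+1}(5)$ in $\R^{q+1}$. We define a closed $m$-manifold $\Sigma$ by replacing $\Sp^q\times Q$ with $\Sp^q\times P$ and completing the end $t\rightarrow t_0$. For the latter, we identify $\Sp^q\times(A\cap\{t\leq5\})$ with $\Sp^1\times(B'\backslash\{0\})$ through
$$(\xi,s,t)\mapsto\big(\sin s-i\cos s,\ b_{j+1}(t)\xi\big)$$
and add the circle $\Sp^1\times\{0\}$.

Let $f'$ be equal to $f_{Y_\epsilon}$ on $\T^j\times\Sp^q\times P$, to $\kappa_{j+1}$ on $\T^j\times\Sp^1\times B'$ and to $f$ elsewhere. By Equations \eqref{oldandnew} and \eqref{Ydef}, this is a smooth immersion of $\T^j\times\Sigma$. For small $\epsilon$, Lemmas \ref{branchedenergy} and \ref{branchlemma} give the asserted bound for $\E[f']$. It remains to identify $\Sigma$ with $\Sp^1\times\Sp^{q+1}$ in such a way that $\Sp^1\times B'$ is included as a product.

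The part $\{t<7\}$ of $P$ is the disjoint union of a rectangle and a cylinder, and passing the level $t=7$ joins them by one band. So $P$ is an annulus, one end of which is $\partial Q$. By the disc theorem, any two smooth embeddings of a closed $m$-ball into $\Sp^m$ differ by a diffeomorphism of $\Sp^m$. We may therefore assume that $\iota$ is a restriction of the inverse stereographic projection. Then the rotations of $\xi$ extend to the standard action of $\operatorname{O}(q+1)$ on $\Sp^m$. Its orbit space is a closed disc, whose boundary corresponds to the circle of fixed points and whose interior contains $\bar Q$.

Replacing $Q$ with $P$ turns this disc into an annulus. Thus $\Sigma$ is the union of three pieces: a tubular neighbourhood $\Sp^1\times D^{q+1}$ of the old circle of fixed points, the product of a compact annulus with $\Sp^q$, and $\Sp^1\times B'$. The gluing maps are the identity on the factor $\Sp^q$. We extend the $\Sp^1$-coordinate of the third piece across the annulus and reparameterize the circle of the first piece accordingly. This gives $\Sigma\cong\Sp^1\times\Sp^{q+1}$ as required.
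\end{proof}

\section{Proof of the Main Theorems}\label{proofsection}
Let $n\geq n_0$. By Lemma \ref{flattening}, there is an immersion $f_0:\Sp^n\rightarrow\CC^n$ with
$$\E[f_0]\leq n^n\omega_n+1$$
that contains a flat disc. After a similarity, $f_0$ contains the cap $\kappa_0$ with tip $2^{-n}$ and height $10$.

Suppose that $j\leq n-2$ and that $f_j:\T^j\times\Sp^{n-j}\rightarrow\CC^n$ contains the cap with tip $2^{j-n}$ and height $10$. We apply Theorem \ref{surgery} and dilate the result by $\sqrt2$. This produces an immersion $f_{j+1}$ of $\T^{j+1}\times\Sp^{n-j-1}$ that contains the cap with tip $2^{j+1-n}$ and height $10$. Since $\E$ is invariant under dilations, we obtain for all $j\leq n-1$
\begin{equation}\label{totalcost}
\E[f_j]-\E[f_0]\leq n\,C^n\ln(20\cdot2^n)\leq C_1^n
\end{equation}
with an absolute constant $C_1$.

\begin{proof}[Proof of Theorem \ref{theorem1}]
The map $f_{n-1}$ is an immersion of $\T^{n-1}\times\Sp^1=\T^n$ into $\R^{2n}$. By Estimate \eqref{totalcost},
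$$\mathcal T[f_{n-1}]\leq\omega_n+\frac{C_1^n+1}{n^n}.$$
The finitely many dimensions $n<n_0$ are covered by the product torus after enlarging the constant. The estimate for $\beta(\T^n)/\omega_n$ follows from Inequality \eqref{cheninequality} and $\omega_n\sim\sqrt2\,(2\pi e/n)^{n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Up to the dilations, all changes in the passage from $f_0$ to $f_j$ take place inside the flat disc of $f_0$, whose complement in $\Sp^n$ is again a disc. Discarding this complement, we get an immersion $F$ of $\T^j\times\Sp^{n-j}$ minus an open disc which agrees with a flat disc near its boundary. Flat discs carry no energy, so that $\E[F]\leq C_1^n$ by Estimate \eqref{totalcost}.

Now let $\epsilon>0$. By Lemma \ref{flattening}, there is an immersion $f:M\rightarrow\R^N$ with $\mathcal T[f]\leq\beta(M)+\epsilon$ that contains a flat disc. We may assume $N\geq2n$. Replacing this disc by a similar copy of $F$ gives an immersion of $M\,\#\,(\T^j\times\Sp^{n-j})$ with total mean curvature at most $\beta(M)+\epsilon+(C_1/n)^n$. Letting $\epsilon\rightarrow0^+$ proves the theorem.
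\end{proof}

\appendix
\section{Estimates for the Translating Solitons}\label{appendix}
\begin{proof}[Proof of Lemma \ref{solitonlemma}]
Equation \eqref{solitonode} reads $\vartheta=1-(m-1)\varphi'/r$, and letting $r\rightarrow0^+$ gives $\varphi''(0)=\frac1m$.\\

\noindent
\textbf{Part (1)}\ \\
The function $r\vartheta=r-(m-1)\varphi'$ is positive for small $r>0$. At a first positive zero we would have $\varphi''=0$, so that its derivative would equal $1$. This is impossible. Hence $\vartheta>0$, $\varphi''>0$ and $(m-1)\varphi'\leq r$. Using $\varphi''\geq\vartheta$, we get
$$(r^{m-1}\varphi')'=r^{m-1}\left(\varphi''+(m-1)\frac{\varphi'}r\right)\geq r^{m-1}.$$
Integration yields $r\leq m\varphi'$ and therefore $\vartheta\leq\frac1m$. By convexity, $\varphi\leq r\varphi'\leq m\varphi'^2$.\\

\noindent
\textbf{Part (2)}\ \\
Let $m\geq2$. Differentiating $r^2\vartheta=r^2-(m-1)r\varphi'$ gives
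$$(r^2\vartheta)'=r\big(1+\vartheta-(m-1)\varphi''\big).$$
At a point where $r^2\vartheta\geq4m$, we have $\varphi''\geq\vartheta\varphi'^2\geq\vartheta r^2/m^2\geq4/m$. Thus $(m-1)\varphi''\geq2>1+\vartheta$, and $r^2\vartheta$ is strictly decreasing there. As $r^2\vartheta$ vanishes at $r=0$, it never reaches the value $4m$. Part (1) also gives $\varphi\leq r^2/(2(m-1))$. We conclude $\varphi\vartheta\leq2m/(m-1)\leq4$.\\

\noindent
\textbf{Part (3)}\ \\
For $m=1$ we have $\vartheta=1$ and $\varphi'^2=\tan^2r=e^{2\varphi}-1\geq2\varphi^2+\frac43\varphi^3$.
\end{proof}

\end{document}
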